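\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfb}{\mathbf b}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\W}{\mathcal{W}eb}
\newcommand{\AW}{\mathcal{W}eb^{\bullet}}
\newcommand{\TW}{\mathcal{W}eb^{\Lambda}_{\bfu}}
\newcommand{\HH}{\mathcal H}
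\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Truncated webs and finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the category of tensor products of exterior powers of the natural module of a finite $W$-algebra of type $A$. The presentation holds for every nilpotent orbit and all parameters. With $W$-Schur algebras in place of the $W$-algebra, it holds over every commutative ring. The relations added to the affine web category of Song and Wang say that the characteristic polynomial of each thick strand divides an explicit polynomial. We deduce the kernel in higher level Schur duality, and the equations of nilpotent orbit closures in every characteristic. We also determine exactly when a $W$-Schur algebra is Morita equivalent to the cyclotomic web algebra it contains. These results decide two conjectures of Song and Wang.
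\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Webs and Schur duality for higher levels}

The modules $\ext^\mu V=\ext^{\mu_1}V\otimes\ext^{\mu_2}V\otimes\cdots$ of $GL(V)$ form a category which is presented by webs, with the strands of thickness greater than $\dim V$ set to zero \cite{CKM,BEEO}. This paper extends that theorem to higher levels.

Let $\kk$ be a commutative ring and $\bfu=(u_1,\dots,u_\ell)\in\kk^\ell$. Let $\Lambda$ be a Young diagram with $N$ boxes and column heights $q_1\ge\dots\ge q_\ell\ge1$, and let $V$ be the free $\kk$-module on its boxes. Brundan and Kleshchev \cite{BK} defined an action of the degenerate cyclotomic Hecke algebra $\HH_m=\HH_{m,\bfu}$ on $V^{\otimes m}$. Its commutant
\[
S_m=W_{m,\bfu}(\Lambda)=\End_{\HH_m}(V^{\otimes m})
\]
is the {\em $W$-Schur algebra}. Over $\C$ it is the image of the finite $W$-algebra $W(\Lambda)$, whose action is twisted by the vector $\bfc$ given by $u_j=c_j+q_j-q_1$.

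Song and Wang \cite{SW} introduced the affine web category $\AW$, its cyclotomic quotient $\W_\bfu$, and a functor $\hat\Phi$ on $\W_\bfu$ which sends $\mu$ to $\ext^\mu V$. Their results on $W$-algebras concern the stable range $m\le q_\ell$, where $m$ is the total thickness. In this range $\hat\Phi$ is fully faithful over $\C$ \cite[Theorem 4.12]{SW}, and the path algebra $\mathfrak{Web}_{m,-\bfu}$ is an idempotent subalgebra of $S_m$ \cite[Theorem D and Theorem 4.15]{SW}. They made two conjectures.
\begin{enumerate}
\item[(I)] Over $\C$, the functor $\hat\Phi$ is full, and becomes faithful once the strands of thickness greater than $N$ are set to zero \cite[Conjecture 4.13]{SW}.
\item[(II)] For $m\le q_\ell$, the algebras $S_m$ and $\mathfrak{Web}_{m,-\bfu}$ are Morita equivalent over every field \cite[Conjecture 4.18]{SW}.
\end{enumerate}

\subsection{Goal}

Our aim is to find the image and the kernel of $\hat\Phi$ with no hypothesis on $\kk$, $\bfu$, $\Lambda$ or $m$, and to find the exact range of validity of (II). The fullness in (I) is true over every ring. The faithfulness in (I) is false for every $\ell\ge2$, and we supply the missing relations. Statement (II) is false in general.

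\subsection{From $\AW$ to $\TW$}

A strand of thickness $r$ has a monic {\em characteristic polynomial} $P_r(t)\in\End_{\AW}(r)[t]$ of degree $r$; see \eqref{eq:P}. Put
\begin{equation}\label{eq:Q}
N_r=\sum_{j=1}^\ell\min(r,q_j),\qquad
Q_r(t)=\prod_{j=1}^\ell\ \prod_{0\le i<\min(r,q_j)}(t-u_j+i).
\end{equation}
The {\em truncated web category} $\TW$ is the quotient of $\AW$ by the right tensor ideal which imposes
\[
P_r(t)\ \text{ divides }\ Q_r(t)\qquad\text{for all }r\ge1 .
\]
For an $\ell$-tuple of partitions $\lambda$, let $K_{\lambda\mu}$ be the coefficient of the monomial with exponent $\mu$ in the product of Schur functions $s_{\lambda^{(1)}}\cdots s_{\lambda^{(\ell)}}$. Set
\[
\rho(\mu,\nu)=\sum_\lambda K_{\lambda\mu}K_{\lambda\nu},
\]
where $\lambda$ runs over the tuples such that each $\lambda^{(j)}$ has at most $q_j$ columns.

\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
For all $\kk,\bfu,\Lambda$ and all strict compositions $\mu,\nu$ of $m$, the functor $\hat\Phi$ induces an isomorphism
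\[
\Hom_{\TW}(\mu,\nu)\cong\Hom_{S_m}(\ext^\mu V,\ext^\nu V)
\]
of free $\kk$-modules of rank $\rho(\mu,\nu)$. Over $\C$, the functor $\TW\to W(\Lambda)\text{\rm-mod}$ is fully faithful.
\end{mainthm}

For $\ell=1$ the relations turn the dots into scalars and kill the strands of thickness greater than $N$, so we recover the theorem of \cite{CKM,BEEO}.

\subsection{Two applications}

The thin strands give both fundamental theorems for Schur duality of higher level.

\begin{mainthm}[Theorem \ref{thm:hecke}]\label{B}
Over any $\kk$, the map $\HH_m\to\End_{S_m}(V^{\otimes m})$ is surjective. Its kernel is generated by the products of the antisymmetrizer of $\Sy_r$ with the coefficients of the negative powers of $t$ in $Q_r(t)/\prod_{a\le r}(t-x_a)$, for $1\le r\le m$.
\end{mainthm}

The graded form of Theorem \ref{A} shows that the equations proposed by Tanisaki \cite{Ta} define nilpotent orbit closures as reduced schemes.

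\begin{mainthm}[Theorem \ref{thm:equations}]\label{C}
Over an algebraically closed field of any characteristic, the ideal of the closure of the nilpotent class of Jordan type $\Lambda$ is generated by the coefficients of $z^d$ in the minors of size $N-r$ of $1-zX$, for $0\le r<N$ and $d>N_r-r$.
\end{mainthm}

\subsection{The Morita equivalence}

Define
\begin{equation}\label{eq:Theta}
\Theta_m=\prod_{\substack{i<j\\ q_i>q_j}}\ \ \prod_{\substack{c\in\Z\\ -\min(m,\,q_i-q_j)<c<m}}(u_j-u_i-c)\ \in\kk .
\end{equation}

\begin{mainthm}[Theorem \ref{thm:morita}]\label{D}
Let $1\le m\le q_\ell$. The $\kk$-algebras $S_m$ and $\mathfrak{Web}_{m,-\bfu}$ are Morita equivalent if and only if $\Theta_m$ is a unit.
\end{mainthm}

Thus (II) fails in characteristic $p$ whenever $\bfc=0$, $m\ge p$ and $\Lambda$ is not a rectangle. The equivalence over $\C$ stated in \cite[Theorem D]{SW} also needs a restriction on $\bfc$; see Example \ref{ex:morita}.

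\subsection{Related works}

Affine and cyclotomic webs have been developed further in \cite{BI,DKM,SW26}. Those papers treat presentations, bases, centers, Yangians and decomposition matrices.

Over $\C$, the surjectivity in Theorem \ref{B} is due to Brundan and Kleshchev \cite{BK}, who deduce it from Vust's theorem \cite[\S6]{KP}. Donkin \cite{Do90} proved Vust's theorem in positive characteristic, and \cite[Remark 2.5]{BK} notes its extension to all rings. Our proof of fullness adapts that argument to exterior powers and relies on Donkin's theorem on orbit closures.

In characteristic zero Theorem \ref{C} is Weyman's theorem \cite{We89}; see also \cite{KMWY}. In arbitrary characteristic, equations for the nilpotent matrices with $X^k=0$ were found in \cite{We02} for $k=2$ and in \cite{MWY} for all $k$. We do not know a reference for general classes.

The main step is the upper bound in Proposition \ref{prop:upper}. Over $\C$, closely related bounds appear in the presentations of fusion products by Chari--Venkatesh \cite{CV} and Naoi \cite{Na1,Na2}. We need the bound in characteristic $p$, and obtain it on a convolution variety. Dualizing relations into conditions on polynomials is an idea of Feigin and Stoyanovsky \cite{FS}. Frobenius splittings of such varieties go back to Mathieu \cite{Ma}, and we detect ours by a leading term, as in \cite{Kn}.

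We do not construct an explicit diagram basis for $\TW$, and we do not treat the quantum case.

\subsection{Organization}

Section \ref{sec:def} defines $\TW$ and shows that it acts on exterior powers. Section \ref{sec:graded} proves the graded form of Theorem \ref{A}. Theorems \ref{A}--\ref{C} are deduced in Section \ref{sec:proofs}, and Theorem \ref{D} is proved in Section \ref{sec:morita}. Results of \cite{SW} are numbered as in its arXiv version.

\section{The truncated web category}\label{sec:def}

In this section $\kk$ is any commutative ring.

\subsection{Affine webs}

The objects of the monoidal category $\AW$ are the strict compositions. Its morphisms are generated by merges $(a,b)\to(a+b)$, splits $(a+b)\to(a,b)$, crossings, and dots $\omega_a\in\End(a)$, subject to the relations of \cite[Definition 2.1]{SW}. We give $\omega_a$ degree $a$ and the other generators degree $0$. Let $\omega_{r,i}\in\End(r)$ be obtained by splitting $r$ into $(i,r-i)$, applying $\omega_i$ to the left strand, and merging. Let $\mathsf{sp}_r:r\to 1^r$ be the full split. We use the following results.

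\begin{enumerate}
\item[(W1)] An {\em elementary diagram} $\mu\to\nu$ splits each $\mu_j$ into legs of thicknesses $a_{1j},a_{2j},\dots$, puts a monomial in the $\omega_{a_{ij},k}$ on each leg, and then crosses and merges the legs $a_{i1},a_{i2},\dots$ into $\nu_i$. The elementary diagrams of degree $\le d$ are a basis of the span $\Hom(\mu,\nu)_{\le d}$ of all diagrams of degree $\le d$ \cite[Theorem 3.4 and proof of Proposition 3.6]{SW}.
\item[(W2)] The algebra $\End(r)$ is commutative, and $\End(1^m)$ is the degenerate affine Hecke algebra, with $x_a$ the dot on the $a$th strand \cite[Theorem 3.5, Proposition 3.13]{SW}.
\item[(W3)] The polynomial
\begin{equation}\label{eq:P}
P_r(t)=\sum_{i=0}^r(-1)^{r-i}\,t(t+1)\cdots(t+i-1)\,\omega_{r,r-i}
\end{equation}
satisfies $\mathsf{sp}_r\circ P_r(t)=(t-x_1)\cdots(t-x_r)\circ\mathsf{sp}_r$.
\end{enumerate}
In the notation of \cite{SW} we have $P_r(t)=(-1)^rg_{r,t}$. The identity (W3) is proved there over $\C$, in the proof of Lemma 5.8. By (W1) it then holds over $\Z$, and so over $\kk$.

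\subsection{Tensor space}

Let $v_b$ be the basis vector of $V$ attached to the box $b$. Let $e\in\g=\End(V)$ move each box one step to the left, killing the first column. On $V^{\otimes m}$ let $e_a$ be $e$ acting in position $a$, let $\tau_{ac}$ be the flip of positions $a$ and $c$, and put $\tau_a=\tau_{a,a+1}$. For $v_\bfb=v_{b_1}\otimes\dots\otimes v_{b_m}$, set
\begin{equation}\label{eq:x}
x_av_\bfb=e_av_\bfb+u_{\col(b_a)}v_\bfb
+\sum_{\substack{c<a\\ \col(b_c)\ge\col(b_a)}}\tau_{ac}v_\bfb
-\sum_{\substack{c>a\\ \col(b_c)<\col(b_a)}}\tau_{ac}v_\bfb .
\end{equation}
This is the action of $\HH_m$ from \cite[Lemmas 3.3--3.4]{BK}, written on the left. The $x_a$ commute, $x_{a+1}=\tau_ax_a\tau_a+\tau_a$, and $\prod_j(x_1-u_j)=0$. The thin crossing acts as $-\tau_a$, and we let $\Sy_m$ act through the $\tau_a$. Recall that symmetric polynomials in the $x_a$ are central, and that the elements $wx_1^{k_1}\cdots x_m^{k_m}$ with $w\in\Sy_m$ and $k_a<\ell$ are a basis of $\HH_m$.

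Identify $\ext^\mu V$ with the image in $V^{\otimes m}$ of the antisymmetrizer of $\Sy_\mu$. The functor $\hat\Phi$ of \cite[Proposition 4.6]{SW} sends splits to inclusions, merges to wedge products and crossings to signed flips. It sends a dot $\omega_r$ occupying positions $a+1,\dots,a+r$ to $x_{a+1}\cdots x_{a+r}$. It factors through $\W_\bfu$. All these maps are restrictions of elements of $\HH_m$, so they commute with $S_m$.

Grade $V$ by $\deg v_b=-\col(b)$. The {\em leading part} of a vector or an operator is its nonzero component of highest degree. Write $x_a=e_a+x_a^0$, with $e_a$ of degree $1$ and $x_a^0$ of degree $0$. The vectors whose components all have degree $\ge d$ form an $\HH_m$-submodule, and $x_a$ acts on the associated graded module as $x_a^0$.

Let $V_j$ be the span of the $j$th column and $G_0=\prod_jGL(V_j)$. The $x_a^0$ commute with $G_0$. On $V_1^{\otimes m_1}\otimes\dots\otimes V_\ell^{\otimes m_\ell}$, for $a$ in the $j$th block of positions, we have
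\begin{equation}\label{eq:JM}
x_a^0=u_j+\sum_{c<a,\ c\text{ in the $j$th block}}\tau_{ac}.
\end{equation}
The sum is a Jucys--Murphy element. On $(\Z^q)^{\otimes k}$ the eigenvalues of the Jucys--Murphy elements are the contents of the boxes of the partitions of $k$ with at most $q$ rows.

The centralizer $\g_e$ is a graded direct summand of $\g$, with a basis of $\sum_jq_j^2$ elements independent of $\kk$. The commutant of all $\tau_a$ and $e_a$ is $\bar S_m=(\g_e^{\otimes m})^{\Sy_m}$.

\begin{lemma}\label{lem:lift}
The leading parts of the elements of $S_m$ are exactly the nonzero homogeneous elements of $\bar S_m$. The algebra $S_m$ is $\kk$-free and commutes with base change.
\end{lemma}

\begin{proof}
Leading parts of elements of $S_m$ clearly lie in $\bar S_m$. It therefore suffices to lift the homogeneous elements of $\bar S_m$ over the polynomial ring $\Z[u_1,\dots,u_\ell]$. The lifts of a basis then specialize to a basis of $S_m$ over any $\kk$.

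Let $\mathbb K=\mathbb Q(u_1,\dots,u_\ell)$. Consider the part of the associated graded module over $\mathbb K$ with $m_j$ tensor factors in $V_j$, for each $j$. By \eqref{eq:JM}, every eigenvalue of the central element $\prod_a(t-x_a)$ on it has exactly $m_j$ roots in $u_j+\Z$. So different layers have no central character in common, and $V^{\otimes m}$ is isomorphic to its associated graded module. The commutant of the latter contains $((\bigoplus_j\End V_j)^{\otimes m})^{\Sy_m}$. Hence
\begin{equation}\label{eq:generic}
\dim_{\mathbb K}S_m\ge\operatorname{rank}\bar S_m .
\end{equation}

For $\phi\in\End(V^{\otimes m})$ put $\alpha(\phi)=([\phi,\tau_a],[\phi,x_a])_a$ and $\bar\alpha(\phi)=([\phi,\tau_a],[\phi,e_a])_a$. Grade the target so that $\bar\alpha$ has degree $0$. Then $\alpha-\bar\alpha$ lowers degree. The map $\bar\alpha$ is defined over $\Z$ and has the same rank over all fields, so its image is a graded direct summand. Choose a graded projection $\pi$ onto this image, and a graded complement $C$ of $\ker\bar\alpha$.

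The restriction of $\pi\alpha$ to $C$ is an isomorphism onto the image of $\bar\alpha$, by unitriangularity. So each homogeneous element of $\ker\bar\alpha$ can be corrected by an element of $C$ of lower degree to lie in $\ker\pi\alpha$. Finally, $\ker\pi\alpha$ contains $\ker\alpha$ and has the same rank as $\bar S_m$. The two kernels are equal by \eqref{eq:generic}.
\end{proof}

\subsection{Definition of $\TW$}

Define $h_{r,d}\in\End_{\AW}(r)$ by the expansion
\[
\frac{Q_r(t)}{P_r(t)}=\sum_{d\ge0}h_{r,d}\,t^{N_r-r-d}.
\]

\begin{definition}
Let $I$ be the right tensor ideal of $\AW$ generated by the $h_{r,d}$ with $r\ge1$ and $d>N_r-r$. The truncated web category is $\TW=\AW/I$.
\end{definition}

So $I$ is spanned by the composites $\phi\circ(h_{r,d}\otimes1_\kappa)\circ\psi$ with $d>N_r-r$. If $r>N$, it contains $h_{r,0}=1_r$.

\begin{lemma}\label{lem:relations}
We have $\hat\Phi(I)=0$.
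\end{lemma}

\begin{proof}
The action is defined over $\Z[u_1,\dots,u_\ell]$, so we may work over $\mathbb K$. By (W3), $P_r(t)$ acts on the leftmost strand as $\prod_{a\le r}(t-x_a)$. Consider this operator on $\ext^rV\otimes V^{\otimes(m-r)}$, filtered by the degree of the first $r$ factors.

For $a\le r$, the term $e_a$ and the terms with $c>r$ in \eqref{eq:x} raise this degree. So on the layers we may replace $x_a$ by the operator $x_a^0$ of $V^{\otimes r}$. Now $\ext^rV$ is the direct sum of the antisymmetrizations of the spaces $\ext^{r_1}V_1\otimes\dots\otimes\ext^{r_\ell}V_\ell$, where $\sum r_j=r$ and $r_j\le q_j$. By \eqref{eq:JM}, our operator acts on this summand as the scalar
\[
\prod_j\ \prod_{0\le i<r_j}(t-u_j+i).
\]
These polynomials are distinct, so none occurs in two layers. Hence the coefficients of $P_r(t)$ are simultaneously diagonalizable, with these eigenvalues. Each of them divides $Q_r(t)$.
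\end{proof}

\begin{theorem}\label{thm:main}
For strict compositions $\mu,\nu$ of $m$, the map
\[
\hat\Phi:\Hom_{\TW}(\mu,\nu)\longrightarrow\Hom_{S_m}(\ext^\mu V,\ext^\nu V)
\]
is an isomorphism of free $\kk$-modules of rank $\rho(\mu,\nu)$. If $\kk=\C$, then $\hat\Phi:\TW\to W(\Lambda)\text{\rm-mod}$ is fully faithful.
\end{theorem}

In particular $\TW$ is a quotient of $\W_\bfu$. The proof is completed in \S\ref{subsec:proof}.

\section{The graded category}\label{sec:graded}

\subsection{Webs modulo lower degree terms}

Put
\[
\Gamma_n=\bigoplus_{m\ge0}\big(\Mat_n(\kk[x])^{\otimes m}\big)^{\Sy_m},\qquad
T_n=\ext(\kk^n\otimes V)=\bigoplus_{\mu\in\mathbb N^n}\ext^\mu V .
\]
We grade $\Gamma_n$ by the degree in $x$. It is the direct sum of its weight spaces
\[
\Gamma(\mu,\nu)=\bigoplus_{(a_{ij})}\ \bigotimes_{i,j}\kk[x_1,\dots,x_{a_{ij}}]^{\Sy_{a_{ij}}},
\]
where $(a_{ij})$ runs over the matrices over $\mathbb N$ with column sums $\mu$ and row sums $\nu$. Zero parts of $\mu$ and $\nu$ play no role. Matrix multiplication and block sum make the $\Gamma(\mu,\nu)$ the morphism spaces of a monoidal category $\Gamma$.

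For $X\in\g$, letting $x$ act on $V$ as $X$ gives an action $\Phi_X$ of $\Gamma_n$ on $T_n$, in which $a^{\otimes m}$ acts as $\ext^ma(X)$. These actions form a monoidal functor on $\Gamma$.

A web diagram $D$ of degree $d$ defines a morphism $\bar D$ of degree $d$ in $\Gamma$. Merges, splits and crossings go to the weight components of the tensor powers of
$(1\ 1)$, $\binom11$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
and $\omega_r$ goes to $x^{\otimes r}$. By \eqref{eq:x},
\begin{equation}\label{eq:symbol}
\hat\Phi(D)=\Phi_e(\bar D)+\text{terms of degree}<d .
\end{equation}

\begin{lemma}[cf.\ \cite{BI}]\label{lem:gr}
The rule $D\mapsto\bar D$ defines an isomorphism $\gr\AW\cong\Gamma$.
\end{lemma}

\begin{proof}
The morphism $\bar\omega_{r,i}$ is the $i$th elementary symmetric polynomial. So the elementary diagrams go to a basis of $\Gamma(\mu,\nu)$, and by (W1) this defines a linear isomorphism. We must show that it sends every diagram $D$ of degree $d$ to $\bar D$.

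By \eqref{eq:symbol}, it is enough to find one Young diagram for which $\Phi_e$ is injective on $\Gamma(\mu,\nu)$ in degree $d$. Take a rectangle with $m$ rows and more than $d$ columns. Let $v\in\ext^\mu V$ be the basis vector formed from the $m$ boxes of the last column. The orbit sums of monomials send $v$ to signed sums of basis vectors with disjoint, nonempty supports.
\end{proof}

The class of $h_{r,d}$ in degree $d$ is the complete symmetric polynomial $h_d(x_1,\dots,x_r)$. Let $\bar I$ be the right tensor ideal of $\Gamma$ generated by these polynomials, for $r\ge1$ and $d>N_r-r$. We also write $\bar I$ for the corresponding ideal of $\Gamma_n$. Lemmas \ref{lem:gr} and \ref{lem:relations} give
\begin{equation}\label{eq:Ibar}
\bar I\subseteq\gr I,\qquad\Phi_e(\bar I)=0 .
\end{equation}

\begin{theorem}\label{thm:graded}
Over any commutative ring, $\Phi_e$ induces an isomorphism
\[
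\Gamma(\mu,\nu)/\bar I(\mu,\nu)\cong\Hom_{\bar S_m}(\ext^\mu V,\ext^\nu V)
\]
of graded free modules of rank $\rho(\mu,\nu)$.
\end{theorem}

We prove this in the rest of the section. Until \S\ref{subsec:integral}, $\kk$ is an algebraically closed field. Put $G=GL(V)$, and let $G_e$ be the centralizer of $e$ in $G$. Since $G_e$ is dense in $\g_e$, the operators $g^{\otimes m}$ with $g\in G_e$ span $\bar S_m$.

\subsection{Fullness}

We use the basic theory of good filtrations and tilting modules \cite[II.4, II.E]{Ja}. In particular, modules with a good filtration are closed under tensor products and have no first cohomology, and $T_n$ is tilting. We also need two theorems.
\begin{enumerate}
\item[(H)] Skew Howe duality: $\End_G(T_n)$ is spanned by the operators $\ext(g\otimes1)$ with $g\in\Mat_n(\kk)$. See \cite{Do93} or \cite[Theorem 4.14]{BEEO}.
\item[(D)] The closure $\overline{\mathbb O}$ of the conjugacy class $\mathbb O$ of $e$ is normal, and its ideal in $\kk[\g]$ has a good filtration \cite[\S2.2]{Do90}.
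\end{enumerate}

\begin{lemma}\label{lem:covariant}
Let $\Psi:\g\to\End(T_n)$ be a $G$-equivariant polynomial map. There is $\gamma\in\Gamma_n$ such that $\Psi(X)=\Phi_X(\gamma)$ for all nilpotent $X$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is homogeneous of degree $d$. Consider the $G\times G$-map
\[
\End\big(\ext^d(\kk^d\otimes V)\big)\longrightarrow\kk[\g]_d,\qquad
\theta\mapsto\big(X\mapsto\tr(\theta\circ\ext^d(1\otimes X))\big).
\]
It is surjective, and both modules have good filtrations. By the Cauchy filtration, the highest weight vectors of $\kk[\g]_d$ are the multiples of products of corner minors. Each of these is the image of a highest weight vector in a summand $\End(\ext^\lambda V)$. So the map is surjective on homomorphisms from Weyl modules, and the $\operatorname{Ext}^1$-criterion shows that its kernel has a good filtration.

Restrict to the diagonal $G$, tensor with $\End(T_n)$, and take invariants. The map remains surjective, so
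\[
\Psi(X)=\tr_{T_d}\big(\theta\circ(1\otimes\ext(1\otimes X))\big)\quad\text{for some }\theta\in\End_G(T_n\otimes T_d).
\]
As $T_n\otimes T_d=T_{n+d}$, by (H) we may assume that $\theta=\ext(g\otimes1)$ with
$g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Mat_{n+d}(\kk)$.

For a block matrix such that $1+D'$ is invertible, the partial trace over the second block is
\[
\tr_2\ext\begin{pmatrix}A'&B'\\C'&D'\end{pmatrix}=\det(1+D')\,\ext\big(A'-B'(1+D')^{-1}C'\big).
\]
Indeed, each entry of the left side is a determinant of the form
$\det\left(\begin{smallmatrix}A'_{IJ}&B'_I\\C'_J&1+D'\end{smallmatrix}\right)$,
and Schur's formula applies. Our blocks are $A\otimes1$, $B\otimes X$, $C\otimes1$ and $D\otimes X$. For nilpotent $X$ we have $\det(1+D\otimes X)=1$. Therefore $\Psi(X)=\ext a(X)$, where $a(x)$ is $A-xB(1+xD)^{-1}C$ truncated modulo $x^N$.
\end{proof}

\begin{proposition}\label{prop:full}
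We have $\Phi_e(\Gamma_n)=\End_{G_e}(T_n)$.
\end{proposition}

\begin{proof}
Let $\psi\in\End_{G_e}(T_n)$. The orbit map of $e$ is separable, so $geg^{-1}\mapsto g\psi g^{-1}$ is a morphism on $\mathbb O$. The boundary of $\mathbb O$ has codimension at least two, so the morphism extends to $\overline{\mathbb O}$ by normality. By the second part of (D), it extends further to an equivariant map on $\g$. Now apply Lemma \ref{lem:covariant} at $X=e$. The opposite inclusion is clear.
\end{proof}

\subsection{A lower bound}

Let $d_n(q)$ be the dimension of the space of sections of $\cO(q)$ on the Grassmannian $\mathrm{Gr}(n,2n)$.

\begin{proposition}\label{prop:lower}
We have $\dim\Hom_{G_e}(\ext^\mu V,\ext^\nu V)\ge\rho(\mu,\nu)$, and
\[
\sum_{\mu,\nu\in\mathbb N^n}\rho(\mu,\nu)=\prod_jd_n(q_j).
\]
\end{proposition}

\begin{proof}
The $G_0$-modules $\ext^\mu V$ are tilting, so $\dim\Hom_{G_0}(\ext^\mu V,\ext^\nu V)$ does not depend on the characteristic. Over $\C$ it equals $\rho(\mu,\nu)$, by the dual Cauchy formula.

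Let $y=e+\sum_jz_j\,\mathrm{id}_{V_j}$ with distinct scalars $z_j$. Then $y$ is diagonalizable, and its centralizer $G_y$ is conjugate to $G_0$. Leading parts of elements of $\g_y$ lie in $\g_e$. They span $\g_e$, because the dimensions agree. So every homogeneous element of $\bar S_m$ is the leading part of an element of $(\g_y^{\otimes m})^{\Sy_m}$. Consequently the leading part of a $G_y$-homomorphism is a $G_e$-homomorphism, which gives the inequality.

The sum is $\dim\End_{G_0}(T_n)=\prod_j\dim\End_{GL(V_j)}(\ext(\kk^n\otimes V_j))$. By (H), the $j$th factor is the dimension of the span of the matrix entries of $\ext(g\otimes1)$, as functions of $g$. These entries are the products of $q_j$ minors of $g$ of arbitrary sizes. Such minors are the Pl\"ucker coordinates on the big cell of $\mathrm{Gr}(n,2n)$. Since the Grassmannian is projectively normal, the span has dimension $d_n(q_j)$.
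\end{proof}

\subsection{A variety of lattices}

Assume now that $\kk$ has characteristic $p>0$. Let $L_0=E\oplus E'$, where $E$ and $E'$ are free $\kk[x]$-modules with bases $f_1,\dots,f_n$ and $f'_1,\dots,f'_n$. Let $Y$ be the variety of chains of submodules
\[
L_0\supset L_1\supset\dots\supset L_\ell,\qquad xL_{j-1}\subseteq L_j,\quad\dim L_{j-1}/L_j=n .
\]
It is a tower of $\mathrm{Gr}(n,2n)$-bundles, so it is smooth and projective. Define line bundles
\[
\cQ_j=\det(L_{j-1}/L_j),\qquad\cL_j=\cQ_1\otimes\dots\otimes\cQ_j,\qquad\cL=\bigotimes_j\cQ_j^{\,q_j}.
\]
The bundle $\cL_j$ is pulled back from a Grassmannian of $L_0/x^jL_0$. So it is globally generated, and $\bigotimes_j\cL_j$ is ample. Since $q_1\ge\dots\ge q_\ell$, the bundle $\cL$ is a product of $\cL_j$'s and is globally generated too.

The determinant of $x^{j-1}E'/x^jE'\to L_{j-1}/L_j$ is a section $\delta_j$ of $\cQ_j$. If $x^{j-1}v\in L_j$, then $x^jv\in L_{j+1}$. Thus
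\begin{equation}\label{eq:delta}
\delta_j(y)=0\ \Longrightarrow\ \delta_{j+1}(y)=0\qquad(y\in Y).
\end{equation}
On the open set $U=\{\delta_\ell\neq0\}$, all the maps $E'/x^jE'\to L_0/L_j$ are bijective. So its points are the chains
\[
L_j=\{(v,av)\mid v\in E\}+x^jL_0,\qquad a=\sum_ha^{(h)}x^h\in\Mat_n(\kk[x]/x^\ell),
\]
and $U$ is an affine space with coordinates $a^{(h)}_{ik}$. We trivialize $\cQ_j$ on $U$ by $\delta_j$. The Pl\"ucker sections of $\cL_j$ then become, up to sign, the minors of all sizes of the operator $a$ on $(\kk[x]/x^j)^n$.

\begin{lemma}\label{lem:sections}
We have $\dim H^0(Y,\cL)=\prod_jd_n(q_j)$.
\end{lemma}

\begin{proof}
In the Grothendieck group of $Y$,
\[
[L_j/xL_j]=[L_0/xL_0]+[xL_0/xL_j]-[L_0/L_j]=[L_0/xL_0].
\]
So each step of the tower is the Grassmann bundle of a vector bundle with trivial class. Pushing forward one step at a time gives $\chi(Y,\cL)=\prod_jd_n(q_j)$. The relative tangent bundles are $\Hom(L_j/xL_{j-1},L_{j-1}/L_j)$, so also $\omega_Y^{-1}\cong\cL_\ell^{2n}$. It remains to show that $\cL$ has no higher cohomology.

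We first construct a section of $\omega_Y^{-1}$. For $I,J\in\Z$ put $h(I,J)=\lfloor I/n\rfloor-\lfloor J/n\rfloor$. When $0\le h(I,J)<\ell$, let $a_{IJ}$ be the entry of $a^{(h(I,J))}$ in position $(I,J)$ modulo $n$. The matrix of $a$ on $(\kk[x]/x^j)^n$ is $(a_{IJ})_{0\le I,J<nj}$, with zeros where $h<0$. The coordinates of $U$ correspond bijectively to the pairs $(I,J)$ with $0\le h(I,J)<\ell$ and $0\le I+J<2n$.

Fix $0\le c<2n$. The function $h(I,c-I)$ is weakly increasing in $I$. So the $I$ with $0\le h(I,c-I)<\ell$ form an interval $B_c$. Put
\[
\Delta_c=\det(a_{IJ})_{I\in B_c,\ J\in c-B_c},
\]
which is $1$ if $B_c$ is empty. Let $h_c$ be the largest value of $h(I,c-I)$ on $B_c$. All entries of this matrix have $0\le h\le h_c$. Translating the indices by a multiple of $(n,n)$, we see that $\Delta_c$ is a minor of $a$ on $(\kk[x]/x^j)^n$ for every $j>h_c$. In particular $\Delta_c$ is a section of $\cL_\ell$.

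The values $h(I,c-I)$ are even for $c=n-1$ and odd for $c=2n-1$. For one of these two $c$, either $B_c$ is empty or $h_c<\ell-1$. That $\Delta_c$ is a section of $\cL_{\ell-1}$, so as a section of $\cL_\ell$ it is divisible by $\delta_\ell$. Hence $\sigma=\prod_c\Delta_c$ is a section of $\omega_Y^{-1}$ which vanishes on all of $Y\setminus U$.

Give $a_{IJ}$ the weight $(I-J)^2$. By the rearrangement inequality, the antidiagonal term is the unique term of largest weight in $\Delta_c$. So the unique term of largest weight in $\sigma|_U$ is $\pm$ the product of all coordinates. The $(p-1)$st power of this product therefore has coefficient $1$ in $\sigma^{p-1}|_U$. As $Y$ is complete, a scalar multiple of $\sigma^{p-1}$ is a Frobenius splitting \cite[\S1.3]{BrK}.

The $k$th iterate of the splitting is given by $\sigma^{p^k-1}$. So it splits $\cO_Y\to\mathrm{Fr}^k_*\cO_Y(Z)$ for every effective divisor $Z\le(p^k-1)\operatorname{div}\sigma$. For large $k$ this applies to the divisor $Z$ of the section $\prod_j(\delta_1\cdots\delta_j)$, which is ample and supported on $Y\setminus U$. Thus $H^i(Y,\cL)$ embeds in $H^i(Y,\cL^{p^k}(Z))$. This group is zero for $i>0$, since ample bundles on a Frobenius split projective variety have no higher cohomology \cite[Theorem 1.2.8]{BrK}.
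\end{proof}

For $0\le j<\ell$, $b\in\Mat_n(\kk[x])$ and $M\in\Mat_n(\kk)$ of rank one, consider the curve in $U$ given by
\begin{equation}\label{eq:curve}
a(\eps)=b+\frac{x^j}{\eps-x}\,M\qquad(\eps\ne0).
\end{equation}

\begin{lemma}\label{lem:curves}
Every irreducible component of $Y\setminus U$ has a dense subset of points $y$ such that $y$ is the limit at $\eps=0$ of a curve \eqref{eq:curve} and $\delta_{j+1}(y)=0$.
\end{lemma}

\begin{proof}
The submodule $E'_i=E'\cap L_i$ is a direct summand of $L_i$ of rank $n$. Let $\kappa_i$ be the dimension of the kernel of $E'_{i-1}/xE'_{i-1}\to L_{i-1}/L_i$. Once $L_1,\dots,L_{i-1}$ are fixed, a given value of $\kappa_i$ is a Schubert condition of codimension $\kappa_i^2$ on $L_i$. The set $U$ is defined by the vanishing of all $\kappa_i$. So, outside a set of codimension at least two, a point of $Y\setminus U$ has $\kappa_{j+1}=1$ for one $j$ and all other $\kappa_i=0$. Such a point $y$ has $\delta_{j+1}(y)=0$.

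The group $GL_n(\kk)\times GL_n(\kk)$ and the shears $(v,v')\mapsto(v,v'+bv)$ act on $Y$. They preserve the $\kappa_i$ and permute the curves \eqref{eq:curve}. We use them to normalize $y$. After a shear, $L_i=E\oplus x^iE'$ for $i\le j$. Using $GL_n(\kk)\times GL_n(\kk)$ and a shear with $b\in x^j\Mat_n(\kk)$, we arrange that $L_{j+1}=\tilde E\oplus\tilde E'$, where
\[
\tilde E=\langle xf_1,f_2,\dots,f_n\rangle,\qquad
\tilde E'=\langle x^jf_1',x^{j+1}f'_2,\dots,x^{j+1}f_n'\rangle .
\]

The later $\kappa_i$ vanish. Hence there is a $\kk[x]$-linear map $\beta:\tilde E\to\tilde E'$ such that $L_i=\operatorname{graph}(\beta)+x^{i-j-1}L_{j+1}$ for $i>j$. In the original bases, $\beta=-sx^{j-1}E_{11}+b$, where $s\in\kk$, $b\in x^j\Mat_n(\kk[x])$ and $b\tilde E\subseteq\tilde E'$. The shear by $-b$ fixes $L_0,\dots,L_{j+1}$. So we may assume that $y$ is the point $y_s$ with $\beta=-sx^{j-1}E_{11}$.

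Let $s\neq0$. For $\eps\in\kk$ put $L_i(\eps)=E\oplus x^iE'$ if $i\le j$, and
\[
L_i(\eps)=\big\langle(\eps-x)f_1+sx^jf_1',\,f_2,\dots,f_n\big\rangle+x^{i-j}(E\oplus x^jE')\qquad\text{if }i>j .
\]
For every $\eps$, the $n$ displayed vectors are part of a basis of $E\oplus x^jE'$. So this defines a morphism $\mathbb A^1\to Y$. Its value at $0$ is $y_s$, and for $\eps\ne0$ it is the curve \eqref{eq:curve} with $b=0$ and $M=sE_{11}$. Finally, $y_0$ lies in the closure of the $y_s$ with $s\neq0$. All components of $Y\setminus U$ are divisors, so the lemma follows.
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
In characteristic $p$ we have $\dim\Gamma_n/\bar I\le\prod_jd_n(q_j)$.
\end{proposition}

\begin{proof}
Grade $\Gamma_n$ by $m$ and by the degree in $x$. Its graded dual is the polynomial ring in the $a^{(h)}_{ik}$, $h\ge0$. A polynomial $F$ which is homogeneous of degree $m$ pairs with $a^{\otimes m}$ to give $F(a)$. We will embed the annihilator $\bar I^\perp$ in $H^0(Y,\cL)$, and Lemma \ref{lem:sections} then finishes the proof.

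Let $M=vw$, with $v$ a column vector and $w$ a row vector. Then
\[
b+\frac{sM}{1-zx}=\begin{pmatrix}v&1_n\end{pmatrix}\begin{pmatrix}s/(1-zx)&0\\0&b\end{pmatrix}\begin{pmatrix}w\\1_n\end{pmatrix}.
\]
The coefficient of $s^rz^d$ in the $m$th tensor power of the middle matrix is the morphism $h_d(x_1,\dots,x_r)\otimes b^{\otimes(m-r)}$ of $\Gamma$. It lies in $\bar I$ when $d>N_r-r$. So for $F\in\bar I^\perp$, the coefficient of $s^r$ in $F(b+sM/(1-zx))$ has degree at most $N_r-r$ in $z$.

This is a family of polynomial identities in $b$, so it also holds when $b$ has coefficients in $\kk[\eps]$. Substitute $z=\eps^{-1}$ and $s=\eps^{j-1}$, and replace $b$ by $b-M(\eps^j-x^j)/(\eps-x)$. Since $N_r-jr\le\sum_{i>j}q_i$ for all $r$, we obtain, for every $j\ge0$:
\begin{equation}\label{eq:pole}
F\Big(b+\frac{x^j}{\eps-x}M\Big)\ \text{ has a pole of order at most }\sum_{i>j}q_i\text{ at }\eps=0 .
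\end{equation}

For $j\ge\ell$, this polynomial in $\eps^{-1}$ has no pole, so it equals $F(b)$. The series $x^jM/(\eps-x)$ with $j\ge\ell$ generate $x^\ell\Mat_n(\kk[x])$ additively, modulo any power of $x$. Thus $F$ depends only on $a$ modulo $x^\ell$, and is a function on $U$.

Consider the rational section $\tilde F=F\prod_i\delta_i^{q_i}$ of $\cL$. Suppose that it has a pole along a component of $Y\setminus U$. Choose a point $y$ of this component as in Lemma \ref{lem:curves}, outside the divisor of zeros of $\tilde F$. The restriction of $\tilde F$ to the corresponding curve then has a pole at $\eps=0$. But by \eqref{eq:delta}, every $\delta_i$ with $i>j$ vanishes at $y$. So $\prod_i\delta_i^{q_i}$ vanishes along the curve to order at least $\sum_{i>j}q_i$, and \eqref{eq:pole} shows that there is no pole. This is a contradiction. As $Y$ is smooth, $\tilde F$ is a global section.
\end{proof}

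\subsection{Proof of Theorem \ref{thm:graded}}\label{subsec:integral}

Over $\overline{\mathbb F}_p$, Propositions \ref{prop:lower}, \ref{prop:full} and \ref{prop:upper}, together with \eqref{eq:Ibar}, give
\[
\prod_jd_n(q_j)\le\dim\End_{G_e}(T_n)=\dim\Phi_e(\Gamma_n)\le\dim\Gamma_n/\bar I\le\prod_jd_n(q_j).
\]
So equality holds throughout, and also in each inequality of Proposition \ref{prop:lower}. This proves the theorem over $\overline{\mathbb F}_p$, for every $p$.

A map from a finitely generated abelian group to a free abelian group of finite rank is a split injection if it is injective modulo every prime. Over $\Z$, apply this in each degree to
\[
\Gamma(\mu,\nu)/\bar I(\mu,\nu)\longrightarrow\mathcal E:=\Hom_\Z(\ext^\mu V,\ext^\nu V).
\]
The source is therefore identified with a graded direct summand $\mathcal B$ of $\mathcal E$, of rank $\rho(\mu,\nu)$. Apply the same fact to the commutator map $\mathcal E/\mathcal B\to\Hom_\Z(\bar S_m,\mathcal E)$. Both maps are split, so they remain injective over any ring $\kk$. This proves the theorem. \qed

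\section{The presentation and its applications}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Let $\psi:\ext^\mu V\to\ext^\nu V$ be a nonzero $S_m$-homomorphism. By Lemma \ref{lem:lift}, its leading part commutes with $\bar S_m$. By Theorem \ref{thm:graded}, this leading part is $\Phi_e(\gamma)$ for a homogeneous $\gamma$. Subtracting the image under $\hat\Phi$ of a lift of $\gamma$ lowers the degree of $\psi$, by \eqref{eq:symbol}. Induction gives surjectivity.

Let $\xi\in\Hom_{\AW}(\mu,\nu)_{\le d}$ satisfy $\hat\Phi(\xi)=0$. Its class in degree $d$ is killed by $\Phi_e$, so it lies in $\bar I\subseteq\gr I$. Subtracting an element of $I$ lowers the degree of $\xi$, and induction gives $\xi\in I$. The same arguments show that lifts of a homogeneous basis of $\Gamma(\mu,\nu)/\bar I(\mu,\nu)$ form a basis of $\Hom_{\TW}(\mu,\nu)$.

Let $\kk=\C$. We have $\gr W(\Lambda)=U(\g_e)$, and $U(\g_e)$ maps onto $\bar S_m$ \cite[\S\S2--3]{BK}. The twist by $\bfc$ changes the leading parts only by an automorphism of $U(\g_e)$. So $W(\Lambda)$ maps onto $S_m$, for every $\bfc$. There are no homomorphisms between modules of different total thickness, because the identity matrix lies in $W(\Lambda)$ and acts on them by different scalars. \qed

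\begin{corollary}
The fullness asserted in {\rm(I)} holds. The faithfulness asserted in {\rm(I)} fails whenever $\ell\ge2$.
\end{corollary}

\begin{proof}
Only the second claim needs proof. Let $r=q_\ell+1$. Then $r\le N$, so killing the strands of thickness greater than $N$ does not change $\End_{\W_\bfu}(r)$. By \cite[Theorem 4.3]{SW}, this algebra has dimension $\binom{r+\ell-1}{\ell-1}$, the number of tuples $(r_1,\dots,r_\ell)\in\mathbb N^\ell$ with sum $r$. Its image has dimension $\rho((r),(r))$, which counts only the tuples with all $r_j\le q_j$. The tuple $(0,\dots,0,r)$ is missing.
\end{proof}

\subsection{The kernel in higher level Schur duality}

Let $\mathsf a_r\in\HH_m$ be the antisymmetrizer of the first $r$ positions. Let $h_{r,d}(x)$ be the coefficient of $t^{N_r-r-d}$ in $Q_r(t)/\prod_{a\le r}(t-x_a)$.

\begin{theorem}\label{thm:hecke}
Over any $\kk$, the map $\HH_m\to\End_{S_m}(V^{\otimes m})$ is surjective. Its kernel is the ideal generated by the elements $h_{r,d}(x)\,\mathsf a_r$ with $1\le r\le m$ and $d>N_r-r$.
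\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and (W2), the affine Hecke algebra maps onto $\End_{S_m}(V^{\otimes m})$ with kernel $I(1^m,1^m)$. This kernel is spanned by the composites $\phi\circ(h_{r,d}\otimes1_\kappa)\circ\psi$. By (W1), $\psi$ is an element of $\End(1^m)$ followed by full merges, and $\phi$ consists of full splits followed by an element of $\End(1^m)$.

The full merge $1^r\to r$ followed by $\mathsf{sp}_r$ is the sum of all permutation diagrams, which is $\mathsf a_r$. By (W3), inserting $h_{r,d}$ between them gives $h_{r,d}(x)\mathsf a_r$. So each composite lies in the ideal generated by these elements. They belong to $I$, as one sees by taking $\kappa=1^{m-r}$.
\end{proof}

\subsection{Equations of nilpotent orbit closures}

\begin{theorem}\label{thm:equations}
Let $\kk$ be an algebraically closed field. The ideal of $\overline{\mathbb O}$ in $\kk[\g]$ is generated by the coefficients of $z^d$ in the minors of size $N-r$ of $1-zX$, for $0\le r<N$ and $d>N_r-r$.
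\end{theorem}

\begin{proof}
Let $J$ be the ideal generated by these coefficients. Those with $r=0$ generate the ideal of the nilpotent cone \cite[\S7]{Ja04}. For nilpotent $X$ we have
\[
\sum_dz^d\,\Phi_X\big(h_d(x_1,\dots,x_r)\big)=\ext^r\big((1-zX)^{-1}\big).
\]
Since $\det(1-zX)=1$, the entries of this matrix are, up to sign, the minors of size $N-r$ of $1-zX$. Hence $J$ vanishes on $\overline{\mathbb O}$, by \eqref{eq:Ibar}. It also follows that, for $\gamma\in\bar I$, the entries of $X\mapsto\Phi_X(\gamma)$ lie in $J$.

By (D), each graded piece of the ideal of $\overline{\mathbb O}$ has a good filtration, so it is a quotient of a tilting module. Every indecomposable tilting module is a summand of $T_n\otimes T_n^*$ for some $n$. So the ideal is spanned by the entries of the equivariant maps $\Psi:\g\to\End(T_n)$ which vanish on $\overline{\mathbb O}$. By Lemma \ref{lem:covariant}, such a map agrees on the nilpotent cone with $X\mapsto\Phi_X(\gamma)$ for some $\gamma$. Then $\Phi_e(\gamma)=0$, and Theorem \ref{thm:graded} gives $\gamma\in\bar I$. Therefore the entries of $\Psi$ lie in $J$.
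\end{proof}

\section{Morita equivalence}\label{sec:morita}

In \S\ref{subsec:perm} the ring $\kk$ is a field, and $\Lambda$ is arbitrary.

\subsection{Permutation modules}\label{subsec:perm}

Let $A$ assign a non-negative integer to each row of $\Lambda$, with total $m$. Let $M^A$ be the span of the $v_\bfb$ such that $\bfb$ has the assigned number of entries in each row. By \eqref{eq:x}, $V^{\otimes m}=\bigoplus_AM^A$ as $\HH_m$-modules.

For $s\le\ell$, let $\HH_m^{(s)}$ be the quotient of $\HH_m$ by the ideal generated by $\varphi_s(x_1)=\prod_{j\le s}(x_1-u_j)$. Put
\[
M^{(s)}_\mu=\HH_m^{(s)}\otimes_{\kk\Sy_\mu}\kk,\qquad
\pi_s=\prod_{a=1}^m\prod_{j>s}(x_a-u_j).
\]
The element $\pi_s$ is central in $\HH_m$. Let $\cA_m^{(s)}$ be the class of direct summands of finite direct sums of modules $M^{(s)}_\mu$.

\begin{lemma}\label{lem:induce}
Let $\mu$ list the nonzero values of $A$ on the rows of length $\ell$. Let $A'$ be the restriction of $A$ to the shorter rows, and let $m'$ be its total. Then
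\[
M^A\cong\HH_m\otimes_{\HH_{m'}\otimes\kk\Sy_\mu}(M^{A'}\boxtimes\kk).
\]
In particular $M^A\cong M^{(\ell)}_\mu$ if $m'=0$.
\end{lemma}

\begin{proof}
Let $v$ be the tensor product of the last boxes of the long rows, taken in order with multiplicities $\mu$. By \eqref{eq:x}, the map $z\mapsto z\otimes v$ from $M^{A'}$ to $M^A$ is linear over $\HH_{m'}\otimes\kk\Sy_\mu$. The induced module is spanned by the elements
\[
w\,x_{m'+1}^{k_{m'+1}}\cdots x_m^{k_m}\otimes v_\bfb .
\]
Here $w$ runs over representatives of $\Sy_m/(\Sy_{m'}\times\Sy_\mu)$, each $k_a<\ell$, and $v_\bfb$ runs over the basis of $M^{A'}$. The leading parts of their images form the standard basis of $M^A$. So this spanning set maps to a basis.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $s<\ell$, and let $M$ be a finite-dimensional $\HH_m^{(s)}$-module.
\begin{enumerate}
\item If $M\in\cA_m^{(\ell)}$, then $\pi_s$ is invertible on $M$.
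\item If $M\in\cA_m^{(s)}$ and $\pi_s$ is invertible on $M$, then $M\in\cA_m^{(\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $Z=M_\mu^{(\ell)}$ as a module $M^A$ for a rectangle. The tensors with all entries in the first $s$ columns span a submodule $Z'$, and $Z'\cong M_\mu^{(s)}$ by Lemma \ref{lem:induce}. Let $Z''$ be the largest submodule of $Z$ killed by $\varphi_s(x_1)$. It contains $Z'$ and $\pi_sZ$.

The $\Sy_m$-conjugates of $\varphi_s(x_1)$ kill $Z''$ and have leading parts $e_a^s$. So the leading parts of vectors in $Z''$ lie in $Z'$, and $\dim Z''\le\dim Z'$. The leading part $\prod_ae_a^{\ell-s}$ of $\pi_s$ has image $Z'$, so $\dim\pi_sZ\ge\dim Z'$. Hence $\pi_sZ=Z'=Z''$. The same equalities hold for a direct sum $Z$ of modules $M_\mu^{(\ell)}$.

In case (1), $M$ is a summand of such a $Z$ and lies in $Z''=\pi_sZ$. Projecting to $M$ gives $M=\pi_sM$. In case (2), $M$ is a summand of some $Z'$. The composite $M\hookrightarrow Z\xrightarrow{\pi_s}Z'\to M$ is the action of $\pi_s$, which is invertible. So $M$ is a summand of $Z$.
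\end{proof}

\begin{lemma}\label{lem:eigen}
Suppose that $s<\ell$ and $q_s>q_{s+1}$. Let $V^{(s)}$ be the span of the rows of length at most $s$. Then $\pi_s$ is invertible on $(V^{(s)})^{\otimes m}$ if and only if $u_j-u_i\ne c$ in $\kk$ for all $i\le s<j$ and all integers $c$ with $-\min(m,q_i-q_{s+1})<c<m$.
\end{lemma}

\begin{proof}
The $i$th column of $V^{(s)}$ has height $q_i-q_{s+1}\ge1$. Since $\pi_s$ is central, we may test invertibility on the associated graded module, and there on the tensors with weakly increasing columns. By \eqref{eq:JM}, the eigenvalues of the commuting operators $x_a^0$ on these tensors are the $u_i+c$. Here $i\le s$, and $c$ is the content of a box in a partition of size at most $m$ with at most $q_i-q_{s+1}$ rows. These contents fill the stated interval.
\end{proof}

\begin{proposition}\label{prop:add}
We have $V^{\otimes m}\in\cA_m^{(\ell)}$ if and only if $\Theta_m\neq0$.
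\end{proposition}

\begin{proof}
Suppose that $\Theta_m\neq0$. We show that every $M^A$ lies in $\cA^{(\ell)}_m$, by induction on $\ell$. For a rectangle this is Lemma \ref{lem:induce}. Otherwise let $s$ be the largest row length less than $\ell$, and take $A'$ and $m'$ as in that lemma.

The short rows form a diagram with column heights $q_i-q_\ell$, for $i\le s$. Its product \eqref{eq:Theta}, formed with $m'$ and $u_1,\dots,u_s$, is a subproduct of $\Theta_m$. By induction $M^{A'}\in\cA^{(s)}_{m'}$. Lemmas \ref{lem:eigen} and \ref{lem:summand}(2) then give $M^{A'}\in\cA_{m'}^{(\ell)}$. The induction functor in Lemma \ref{lem:induce} sends $M_\kappa^{(\ell)}$ to $M_{(\kappa,\mu)}^{(\ell)}$. Hence $M^A\in\cA_m^{(\ell)}$.

Conversely, suppose that a factor $u_j-u_i-c$ of $\Theta_m$ vanishes. Let $s<j$ be maximal with $q_s>q_{s+1}$. Then $i\le s$ and $q_{s+1}=q_j$. By Lemma \ref{lem:eigen}, $\pi_s$ is not invertible on $(V^{(s)})^{\otimes m}$. This is an $\HH_m^{(s)}$-module and a direct summand of $V^{\otimes m}$. By Lemma \ref{lem:summand}(1), it does not lie in $\cA_m^{(\ell)}$.
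\end{proof}

\subsection{The criterion}

Now let $\kk$ be any commutative ring, and let $1\le m\le q_\ell$. For each strict composition $\mu$ of $m$, take the module $M^A$ obtained by assigning the parts of $\mu$ to the first rows of length $\ell$. Let $\mathbf e\in S_m$ be the projection onto the sum of these modules. Then $\mathbf eS_m\mathbf e\cong\mathfrak{Web}_{m,-\bfu}$, by \cite[Theorem 4.15]{SW}.

\begin{theorem}\label{thm:morita}
The following are equivalent:
\begin{enumerate}
\item $\Theta_m$ is a unit of $\kk$;
\item $S_m\mathbf eS_m=S_m$;
\item $S_m$ and $\mathfrak{Web}_{m,-\bfu}$ are $\kk$-linearly Morita equivalent.
\end{enumerate}
If $\kk$ is a field and $\Theta_m=0$, then $S_m$ has strictly more simple modules than $\mathfrak{Web}_{m,-\bfu}$.
\end{theorem}

\begin{proof}
First let $\kk$ be a field. The simple $S_m$-modules correspond to the isomorphism classes of indecomposable summands of $V^{\otimes m}$. By Lemma \ref{lem:induce}, the simple $\mathbf eS_m\mathbf e$-modules correspond to those classes which lie in $\cA_m^{(\ell)}$. Condition (2) says that the two sets coincide. All the assertions now follow from Proposition \ref{prop:add}.

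In general, $S_m$ is free of finite rank and commutes with base change, by Lemma \ref{lem:lift}. By Nakayama's lemma, (2) can be tested over the residue fields of $\kk$, and so can (1). Thus (1) and (2) are equivalent. Clearly (2) implies (3). Finally, (3) passes to every residue field and therefore implies (1).
\end{proof}

\begin{rem}
Theorem D of \cite{SW} is phrased for the diagram $\Lambda^\infty$, obtained by adding infinitely many rows of length $\ell$. Regard its $W$-Schur algebra as the locally unital algebra $\bigoplus_{A,B}\Hom_{\HH_m}(M^A,M^B)$. By Lemma \ref{lem:induce}, it is Morita equivalent to the algebra obtained by adding only $m$ rows. Since $\Theta_m$ involves only the differences $q_i-q_j$, the same criterion applies to $\Lambda^\infty$, for every $m$.
\end{rem}

\begin{example}\label{ex:morita}
In terms of $\bfc$, the factors of $\Theta_m$ are $c_j-c_i-k$, where $i<j$, $q_i>q_j$ and
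\[
\max(1,\,q_i-q_j-m+1)\le k\le q_i-q_j+m-1 .
\]
\begin{enumerate}
\item In characteristic zero, the equivalence holds if no difference $c_j-c_i$ is a positive integer. This covers $\bfc=0$, the case of \cite[Theorem A]{BK}.
\item Let $\Lambda$ have rows of lengths $1$ and $2$, and take $m=1$ and $\bfc=(0,1)$, so that $\bfu=(0,0)$. Then $\HH_1=\kk[x]/(x^2)$ and $V\cong\kk\oplus\HH_1$. Over any field, including $\C$, the algebra $S_1$ has two simple modules and $\mathfrak{Web}_{1,-\bfu}$ has one.
\item Let $\bfc=0$, and let $\kk$ be a field of characteristic $p$. The equivalence holds if $p\ge m+q_1-q_\ell$. It fails if $m\ge p$ and $\Lambda$ is not a rectangle, since $k$ then runs over at least $p$ consecutive integers. For instance, it fails for rows of lengths $1,2,2$ and $m=p=2$.
\end{enumerate}
\end{example}

\begin{thebibliography}{KMWY}

\bibitem[BrK]{BrK} M.~Brion and S.~Kumar, {\em Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

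\bibitem[BEEO]{BEEO} J.~Brundan, I.~Entova-Aizenbud, P.~Etingof and V.~Ostrik, {\em Semisimplification of the category of tilting modules for $GL_n$}, Adv. Math. 375 (2020), 107331.

\bibitem[BI]{BI} J.~Brundan and V.~Ivanov, {\em Yangians and degenerate affine Schur algebras}, arXiv:2512.04253.

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, {\em Schur--Weyl duality for higher levels}, Selecta Math. 14 (2008), 1--57.

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, {\em Webs and quantum skew Howe duality}, Math. Ann. 360 (2014), 351--390.

\bibitem[CV]{CV} V.~Chari and R.~Venkatesh, {\em Demazure modules, fusion products and $Q$-systems}, arXiv:1305.2523.

\bibitem[DKM]{DKM} N.~Davidson, J.~Kujawa and R.~Muth, {\em Superalgebra deformations of web categories: affine and cyclotomic webs}, arXiv:2511.21671.

\bibitem[Do90]{Do90} S.~Donkin, {\em The normality of closures of conjugacy classes of matrices}, Invent. Math. 101 (1990), 717--736.

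\bibitem[Do93]{Do93} S.~Donkin, {\em On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, {\em Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[Ja03]{Ja} J.~C.~Jantzen, {\em Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Ja04]{Ja04} J.~C.~Jantzen, {\em Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

\bibitem[KMWY]{KMWY} J.~Kamnitzer, D.~Muthiah, A.~Weekes and O.~Yacobi, {\em Reducedness of affine Grassmannian slices in type A}, arXiv:1611.06775.

\bibitem[Kn]{Kn} A.~Knutson, {\em Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[KP]{KP} H.~Kraft and C.~Procesi, {\em Closures of conjugacy classes of matrices are normal}, Invent. Math. 53 (1979), 227--247.

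\bibitem[Ma]{Ma} O.~Mathieu, {\em Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[MWY]{MWY} D.~Muthiah, A.~Weekes and O.~Yacobi, {\em On a conjecture of Pappas and Rapoport about the standard local model for $GL_d$}, J. Reine Angew. Math. 772 (2021), 175--185.

\bibitem[Na1]{Na1} K.~Naoi, {\em Defining relations of fusion products and Schur positivity}, arXiv:1504.00109.

\bibitem[Na2]{Na2} K.~Naoi, {\em Tensor products of Kirillov--Reshetikhin modules and fusion products}, arXiv:1604.02577.

\bibitem[SW]{SW} L.~Song and W.~Wang, {\em Affine and cyclotomic webs}, arXiv:2406.13172.

\bibitem[SW26]{SW26} L.~Song and W.~Wang, {\em Decomposition matrices of cyclotomic $q$-web categories}, arXiv:2608.07394.

\bibitem[Ta]{Ta} T.~Tanisaki, {\em Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982), 575--585.

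\bibitem[We1]{We89} J.~Weyman, {\em The equations of conjugacy classes of nilpotent matrices}, Invent. Math. 98 (1989), 229--245.

\bibitem[We2]{We02} J.~Weyman, {\em Two results on equations of nilpotent orbits}, arXiv:math/0006232.

\end{thebibliography}
\end{document}
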